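\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[hidelinks]{hyperref}
\spnewtheorem{observation}{Observation}{\bfseries}{\rmfamily}

\begin{document}
\title{Covering a Convex Polygon by Two Congruent Disks
without Parametric Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Two Congruent Disks without Parametric Search}
\institute{}
\maketitle

\begin{abstract}
Choi, Jeong, and Ahn showed that two smallest congruent disks covering a
convex $n$-gon can be found in $O(n\log n)$ deterministic time. They apply
Cole's parametric search to a sequential and a parallel decision algorithm.
We give a short proof of the same bound by a single divide-and-conquer
recursion. It needs no decision algorithm, no query data structure, and no
general position assumption.
\end{abstract}

\section{Introduction}
Covering a planar set by a few congruent disks of the smallest possible
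radius is a basic task in facility location and clustering. For $n$ points,
the best single disk can be computed in linear time~\cite{Megiddo}. Two disks
are much harder. A long line of work~\cite{Sharir,Eppstein97,Chan,Wang,ChoiAhn}
led to the $O(n\log n)$-time algorithm of Cho, Oh, Wang, and Xue~\cite{Cho}.

This paper concerns the \emph{two-center problem for a convex polygon}, in
which the two disks must cover an entire convex polygon $P$ with $n$ vertices.
The algorithms for points do not solve it, since two disks that contain all
the vertices may still miss part of an edge.

\paragraph{Previous works.}
The problem was solved in $O(n^2\log^3 n)$ time by Shin et al.~\cite{Shin},
in $O(n\log^3 n\log\log n)$ time by Kim and Shin~\cite{KimShin}, and in
$O(n\log n)$ time by Choi, Jeong, and Ahn~\cite{CJA}. The last algorithm
decides whether a given radius suffices by tracking a moving disk through four
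combinatorial types. It then parallelizes this decision, using range
structures for smallest enclosing disks~\cite{Chan,Eppstein97} and the
parallel data structure of Choi and Ahn~\cite{ChoiAhn}, and applies Cole's
parametric search~\cite{Cole}. We know of no simpler proof of the
$O(n\log n)$ bound.

\paragraph{Our results.}
We reprove the theorem of~\cite{CJA} with a direct deterministic algorithm
that takes $O(n\log n)$ time and $O(n)$ space. Besides Helly's theorem, the
proof uses two standard tools: smallest enclosing disks and constant-size
$\varepsilon$-nets can both be computed in linear time.

\paragraph{Sketch of our algorithm.}
We look for the best way to cut the boundary of $P$ into two chains, one for
each disk. A subproblem confines each of the two cut points to an interval. We
fix one cut point at the median vertex of its interval and choose the other so
that the two chains need equal radii. In any better solution, the two cut
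points both lie before these positions or both lie after them. This gives two
subproblems with interior-disjoint intervals.

The obstacle is that a subproblem also depends on the two long chains between
its intervals. Of each such chain, we keep only the points that can touch a
covering disk smaller than the best solution inherited so far. The key fact
(Lemmas~\ref{lem:order} and~\ref{lem:count}) is that the subproblems at one
depth keep only $O(n)$ points in total. Each of the $O(\log n)$ depths then
takes linear time.

Several ingredients are borrowed. The reduction to two chains and its
monotone structure appear in earlier work~\cite{KimShin,Chan,CJA}, and a
balanced first cut is used in~\cite{Wang,ChoiAhn,CJA}. Splitting at a median
is familiar from monotone matrix searching~\cite{SMAWK}, and passing reduced
constraint sets down a recursion from offline linear
programming~\cite{Eppstein92}. The points we keep are essentially the vertices
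of a circular hull~\cite{EKS,HS}, and we find them by deleting ears in the
manner of Skyum~\cite{Skyum}. Our sampling loop is that of
Clarkson~\cite{Clarkson}, as derandomized by Chazelle and
Matou\v{s}ek~\cite{CM}. To our knowledge, Lemmas~\ref{lem:order}
and~\ref{lem:count} and their use in this recursion are new. Their closest
relative is the bound in~\cite{CJA} on how often a sliding disk of one fixed
radius changes its defining points.

\section{Preliminaries}
We work in the real RAM model, in which algebraic problems of constant size
are solved in constant time. All disks are closed. For a compact set $Z$, let
$\tau(Z)$ be the radius of the smallest disk covering $Z$. We use the
following two results, both deterministic.

\begin{lemma}[\cite{Megiddo}]\label{lem:meb}
The smallest disk covering $m$ points in the plane is unique. It is also the
smallest disk covering some subset of at most three of them, called a
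\emph{basis}. The disk and a basis can be computed in $O(m)$ time.
\end{lemma}

\begin{lemma}[\cite{Matousek,CM}]\label{lem:net}
Given a set $Z$ of $m$ points in the plane, we can compute in $O(m)$ time a
subset of constant size, called a \emph{net}, such that every disk covering
the net misses at most $m/100$ points of $Z$.
\end{lemma}
Lemma~\ref{lem:net} is the linear-time construction of $\varepsilon$-nets,
applied to complements of disks with $\varepsilon=1/100$.

The vertices of $P$ are given in counterclockwise order. Parametrize the
boundary $\partial P$ by a map $\gamma\colon\mathbb{R}\to\partial P$ of period
$n$ that sends the integers to the vertices in this order and is affine
between consecutive integers. For $s\le t\le s+n$, let $P[s,t]$ be the chain
$\gamma([s,t])$, and write $\tau(s,t)=\tau(P[s,t])$. Let $V[s,t]$ consist of
the two endpoints of this chain and the vertices of $P$ on it. A disk covers
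$P[s,t]$ exactly when it covers $V[s,t]$.

We call the pair $(s,t)$ a \emph{cut}. Its two chains are $P[s,t]$ and
$P[t,s+n]$, and its \emph{cost} is $\max\{\tau(s,t),\tau(t,s+n)\}$. Replacing
$(s,t)$ by $(t,s+n)$ only exchanges the chains. Hence every cut can be written
with $0\le s\le t\le n$. Let $r^*$ be the smallest radius of two congruent
disks that cover $P$.

\begin{lemma}\label{lem:cut}
Two disks that cover the two chains of a cut cover $P$. The minimum cost of a
cut is $r^*$.
\end{lemma}
\begin{proof}
The convex hulls of the two chains have union $P$. This proves the first
claim, and shows that every cost is at least $r^*$. Now take two disks of
radius $r^*$ covering $P$. If one of them covers $P$ alone, every cut has cost
at most $r^*$. Otherwise, each point of $P$ lies in the disk with the nearer
center, so the bisector of the centers cuts $\partial P$ into two chains, one
in each disk. \qed
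\end{proof}

A cut $(s,t)$ is a \emph{$\rho$-barrier} if both $\tau(s,t)\ge\rho$ and
$\tau(t,s+n)\ge\rho$. Consider another cut $(a,b)$. If $a\le s$ and $b\ge t$,
then $P[a,b]\supseteq P[s,t]$. If $a\ge s$ and $b\le t$, then
$P[b,a+n]\supseteq P[t,s+n]$. This gives the following.

\begin{observation}\label{obs:barrier}
If $(s,t)$ is a $\rho$-barrier and $(a,b)$ is a cut of cost less than $\rho$,
then either $a<s$ and $b<t$, or $a>s$ and $b>t$.
\end{observation}

\section{Linear-Time Subroutines}
The recursion needs three subroutines. The first prunes a list of points, the
second balances a cut, and the third handles the base case.

\subsection{Pruning}
\begin{lemma}\label{lem:prune}
Let $S$ be a finite set of points of $\partial P$, listed in boundary order,
with $\tau(S)<\rho$. In $O(|S|)$ time we can compute $S'\subseteq S$ such that
\begin{enumerate}
\item[(a)] every disk of radius less than $\rho$ that covers $S'$ covers $S$,
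and
\item[(b)] every point of $S'$ lies on the boundary of some disk of radius
less than $\rho$ that covers $S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
While there are three cyclically consecutive points $a,b,c$ with
$\angle abc\ge\pi/2$ and circumradius at least $\rho$, delete $b$. Collinear
points have infinite circumradius. After a deletion only two neighbors need to
be tested again, so this takes linear time. Let $S'$ be the remaining set.

For (a), it suffices to show that a disk of radius less than $\rho$ containing
$a$ and $c$ contains $b$. This is clear if the three points are collinear.
Otherwise the disk meets their circumcircle in an arc shorter than a
semicircle. It therefore contains the shorter arc between $a$ and $c$, and $b$
lies on that arc.

For (b), we may assume $|S'|\ge3$. No three points of $S'$ are collinear. Call
$(D,a,c)$ a \emph{cap} if the disk $D$ covers $S'$, the points $a,c\in S'$ lie
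on $\partial D$, and the counterclockwise arc from $a$ to $c$ is at most a
semicircle. Its \emph{inner points} are the points of $S'$ strictly between
$a$ and $c$ in counterclockwise order. We claim that if a cap has inner
points, then $D$ has radius less than $\rho$ and all its inner points
satisfy~(b).

We use induction on the number of inner points. Keeping $a$ and $c$ on the
circle, move the center of $D$ away from the arc until the circle contains an
inner point $b$. The radius does not decrease, and the part of the disk on the
other side of the line $ac$ only grows. So the resulting disk $D'$ covers
$S'$, and $(D',a,b)$ and $(D',b,c)$ are caps. If $b$ is the only inner point,
then $a,b,c$ are consecutive and $\angle abc\ge\pi/2$, so $D'$ has radius less
than $\rho$ because $b$ was not deleted. Otherwise one of the two new caps has
inner points, and the same bound holds by induction. Thus $D$ has radius less
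than $\rho$, the disk $D'$ proves (b) for $b$, and induction proves it for the
other inner points.

Finally, the smallest disk covering $S'$ has radius less than $\rho$. The
points of $S'$ on its boundary satisfy (b), and they divide its boundary into
arcs of at most a semicircle. Every other point of $S'$ is an inner point of
one of the resulting caps. \qed
\end{proof}

\subsection{Sampling}
The other two subroutines receive finite sets $S$ and $T$, with
$m=|S|+|T|$, and find a disk covering $S$ and a disk covering $T$ subject to
further conditions. Both use the following loop~\cite{Clarkson,CM}.

Start with samples $S'\subseteq S$ and $T'\subseteq T$ of constant size that
contain nets of $S$ and $T$. In each round, solve the problem recursively for
$S'$ and $T'$, obtaining disks $D_1'\supseteq S'$ and $D_2'\supseteq T'$. Stop
if they cover $S$ and $T$, respectively. Otherwise add $S\setminus D_1'$ to
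$S'$ and $T\setminus D_2'$ to $T'$. By Lemma~\ref{lem:net}, a round adds at
most $m/100$ points.

A \emph{certificate} is a pair of subsets $K_1\subseteq S$ and
$K_2\subseteq T$ such that the loop stops whenever $K_1\subseteq D_1'$ and
$K_2\subseteq D_2'$. Every round but the last adds a new certificate point to
the samples, which gives the following. The certificate is never computed.

\begin{observation}\label{obs:loop}
If there is a certificate with $|K_1|+|K_2|\le7$, the loop makes at most eight
recursive calls, each on at most $0.07m+O(1)$ sample points, and takes $O(m)$
further time.
\end{observation}

\begin{lemma}\label{lem:balance}
Let $S$ and $T$ be finite sets of points, and let $P[y,y']$ be a chain with
$k$ edges. For $u\in[y,y']$, put
\[
f(u)=\tau(S\cup P[y,u]),\qquad g(u)=\tau(T\cup P[u,y']).
\]
If $f(y)\le g(y)$ and $f(y')\ge g(y')$, then we can find $t\in[y,y']$ with
$f(t)=g(t)$ in $O(N)$ time, where $N=|S|+|T|+k+1$.
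\end{lemma}
\begin{proof}
Both functions are continuous, so a solution exists. Instances below a
suitable constant size are solved directly.

First we shorten the chain. Evaluate $f$ and $g$ at a middle vertex
$\gamma(b)$. If $f(b)\le g(b)$, add $V[y,b]$ to $S$ and replace $y$ by $b$.
Otherwise add $V[b,y']$ to $T$ and replace $y'$ by $b$. This preserves the
hypothesis and the values of $f$ and $g$ on the remaining interval. After at
most seven such steps, $k\le N/100+1$ and $|S|+|T|\le N+O(1)$.

Now run the sampling loop on the shortened chain. In the initial samples,
include also the points of $S$ in a basis for $f(y')$ and the points of $T$ in
a basis for $g(y)$. Passing to the samples then preserves $f(y')$ and $g(y)$
and does not increase $f(y)$ or $g(y')$, so every recursive call satisfies the
hypothesis. A call returns some $t'$. We let $D_1'$ and $D_2'$ be the smallest
disks covering $S'\cup P[y,t']$ and $T'\cup P[t',y']$, which have a common
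radius $r'$. If they cover $S$ and $T$, then $f(t')=g(t')=r'$ and we return
$t'$.

To obtain a certificate, fix a solution $t$ of the full instance, with
smallest disks $D_1$ and $D_2$ of common radius $r$. Let $K_1$ consist of the
points of $S$ in a basis of $D_1$, and $K_2$ of the points of $T$ in a basis
of $D_2$. Suppose that $K_1\subseteq D_1'$ and $K_2\subseteq D_2'$, and assume
by symmetry that $t'\ge t$. Then $D_1'$ covers the whole basis of $D_1$, so
$r'\ge r$. Also $D_2$ covers $T'\cup P[t',y']$, so $r'\le r$. Hence $r'=r$,
and the uniqueness of smallest disks gives $D_1'=D_1$ and $D_2'=D_2$. The loop
therefore stops.

By Observation~\ref{obs:loop}, the running time satisfies
\begin{equation}\label{eq:rec}
Q(N)\le 8\,Q(0.08N+O(1))+O(N),
\end{equation}
and so $Q(N)=O(N)$. \qed
\end{proof}

\begin{lemma}\label{lem:base}
Let $S$ and $T$ be finite sets of points, and let $e$ and $e'$ be segments. In
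$O(|S|+|T|+1)$ time we can minimize $r$ over all $a\in e$, $b\in e'$, and
pairs of disks of radius $r$ covering $S\cup\{a,b\}$ and $T\cup\{a,b\}$,
respectively.
\end{lemma}
\begin{proof}
Describe a candidate by a point of $\mathbb{R}^7$ that lists $r$ first, then
the positions of $a$ and $b$ on their segments, and then the two centers. The
candidates whose disks both contain $a$ and $b$ form a closed convex set $C$,
in which a bound on $r$ bounds all coordinates. Each point of $S$ or $T$
imposes one more closed convex constraint. So there is a lexicographically
smallest feasible candidate $z^*$.

We compute $z^*$ by the sampling loop, solving instances of constant size
directly. Each round yields a candidate $z'$ that is lexicographically at most
$z^*$. Hence $z'=z^*$ when the loop stops.

The points of $C$ that are lexicographically smaller than $z^*$ form a convex
set $C^-$, and no point of $C^-$ satisfies all the constraints. By Helly's
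theorem, there are at most seven constraints that no point of $C^-$ satisfies
together. If $z'$ satisfies them, then $z'=z^*$, so the corresponding points
form a certificate. The running time again obeys~\eqref{eq:rec}. \qed
\end{proof}

\section{Divide-and-Conquer Algorithm}
The algorithm records cuts as it runs, and finally returns the cheapest one.

\subsection{Subproblems}
We begin by applying Lemma~\ref{lem:balance} to $P[0,n]$ with
$S=T=\emptyset$. This gives $h$ with $\tau(0,h)=\tau(h,n)$. Call this value
$\rho_0$, and record the cut $(0,h)$. Both $(0,h)$ and $(h,n)$ are
$\rho_0$-barriers. By Observation~\ref{obs:barrier}, every cheaper cut $(a,b)$
with $0\le a\le b\le n$ lies in $[0,h]\times[h,n]$.

A \emph{box} is a set of cuts
$B=[x,x']\times[y,y']\subseteq[0,h]\times[h,n]$. Its \emph{cores} are the
chains $P[x',y]$ and $P[y',x+n]$. For every cut in $B$, the first chain
contains the first core and the second chain contains the second core. The
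\emph{free vertices} of $B$ are the integers in the open intervals $(x,x')$
and $(y,y')$.

A \emph{subproblem} consists of a box $B$, a bound $\rho$, and two lists $S$
and $T$, with the following invariants.
\begin{enumerate}
\item[(I1)] The corners $(x,y)$ and $(x',y')$ are $\rho$-barriers.
\item[(I2)] $S$ is a list of points of the first core in boundary order, and
every disk of radius less than $\rho$ that covers $S$ covers that core. The
same holds for $T$ and the second core.
\end{enumerate}
The root subproblem has box $[0,h]\times[h,n]$ and bound $\rho_0$. Its cores
are single points, so we take $S=\{\gamma(h)\}$ and $T=\{\gamma(n)\}$.

\subsection{Recursion}
A subproblem is processed as follows.

\paragraph{Step 1 (prune).}
If $\tau(S)\ge\rho$ or $\tau(T)\ge\rho$, stop. Otherwise prune both lists by
Lemma~\ref{lem:prune}. Part (a) of that lemma preserves (I2).

\paragraph{Step 2 (base case).}
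If $B$ has no free vertex, then $P[x,x']$ and $P[y,y']$ are segments. Apply
Lemma~\ref{lem:base} to them and to $S$ and $T$. If the resulting radius is
less than $\rho$, record the cut found. In either case, stop.

\paragraph{Step 3 (split).}
Assume that $(x,x')$ contains at least half of the free vertices. The other
case is the same with the two chains exchanged. Let $s$ be the median free
vertex in $(x,x')$, and put
\[
S^+=V[s,x']\cup S,\qquad T^+=T\cup V[x+n,s+n].
\]
For $u\in[y,y']$, let $f(u)=\tau(S^+\cup P[y,u])$ and
$g(u)=\tau(T^+\cup P[u,y'])$. By (I2),
\begin{equation}\label{eq:trunc}
\begin{aligned}
\min\{f(u),\rho\}&=\min\{\tau(s,u),\rho\},\\
\min\{g(u),\rho\}&=\min\{\tau(u,s+n),\rho\}.
\end{aligned}
\end{equation}
Since $x\le s\le x'$, (I1) and~\eqref{eq:trunc} give $g(y)\ge\rho$ and
$f(y')\ge\rho$. If $f(y)\ge\rho$, set $t=y$. Otherwise, if $g(y')\ge\rho$, set
$t=y'$. In the remaining case Lemma~\ref{lem:balance} applies and gives $t$
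with $f(t)=g(t)$.

In all three cases, $\min\{f(t),\rho\}$ and $\min\{g(t),\rho\}$ have a common
value $\rho'$. By~\eqref{eq:trunc}, the cut $(s,t)$ is a $\rho'$-barrier. If
$\rho'<\rho$, its cost is exactly $\rho'$, and we record it. Now create two
subproblems with bound $\rho'$:
\begin{align*}
&[x,s]\times[y,t] &&\text{with lists } S^+ \text{ and } V[t,y']\cup T,\\
&[s,x']\times[t,y'] &&\text{with lists } S\cup V[y,t] \text{ and } T^+.
\end{align*}
Each list has been extended by the vertices of the chain that was added to its
core. Since $\rho'\le\rho$, both subproblems satisfy (I1) and (I2).

\begin{lemma}\label{lem:correct}
The algorithm records a cut of cost $r^*$.
\end{lemma}
\begin{proof}
If $\rho_0=r^*$, we are done. Otherwise the root box contains a cut of cost
$r^*<\rho_0$. Consider any subproblem whose box contains this cut and whose
bound is $\rho>r^*$. It does not stop in Step~1, since the two chains of the
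cut contain $S$ and $T$.

If Step~2 applies, the radius found is at most $r^*<\rho$. By (I2), the two
disks cover the cores. They also contain both cut points, and hence the
segments joining these points to the cores. So the recorded cut has cost
$r^*$.

In Step~3, either $\rho'=r^*$ and $(s,t)$ is recorded, or $\rho'>r^*$. In the
latter case Observation~\ref{obs:barrier} places the optimal cut in one of the
two new boxes. That box has fewer free vertices, and we repeat the argument.
\qed
\end{proof}

\subsection{Running time}
The two children of a box with $k$ free vertices have disjoint sets of free
vertices, each of size at most $3k/4$, and $s$ is free in neither. Hence the
recursion has depth $O(\log n)$ and $O(n)$ subproblems in all. It remains to
bound the sizes of the lists.

Fix a depth, and consider the subproblems at that depth that do not stop in
Step~1. By construction, their boxes $B_i=[x_i,x_i']\times[y_i,y_i']$ can be
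numbered so that
\begin{equation}\label{eq:chain}
x_i'\le x_j\quad\text{and}\quad y_i'\le y_j\qquad\text{whenever } i<j.
\end{equation}
Let $S_i$ and $T_i$ be the lists of $B_i$ after pruning. We identify the
points of $S_i$ with their parameters in $[x_i',y_i]$. For $i<j$, the first
cores of $B_i$ and $B_j$ share the interval $[x_j',y_i]$, which contains $h$.
The next lemma says that on this interval the later box keeps the earlier
points.

\begin{lemma}\label{lem:order}
Let $i<j$. If $u\in S_i$ and $v\in S_j$ both lie in $[x_j',y_i]$, then
$v\le u$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prune}(b) and (I2), there is a disk $D$ that covers
$P[x_i',y_i]$, has $\gamma(u)$ on its boundary, and has radius less than the
bound of $B_i$. By (I1), $D$ cannot cover $P[x_i',y_i']$. So it misses
$\gamma(q)$ for some $q\in(y_i,y_i']$. Likewise, some disk $D'$ covers
$P[x_j',y_j]$, has $\gamma(v)$ on its boundary, and misses $\gamma(p)$ for
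some $p\in[x_j,x_j')$. By~\eqref{eq:chain}, $\gamma(p)\in D$ and
$\gamma(q)\in D'$.

The power of a point $z$ with respect to a disk with center $c$ and radius $r$
is $|z-c|^2-r^2$. Let $\ell(z)$ be the power of $z$ with respect to $D$ minus
its power with respect to $D'$. The function $\ell$ is affine. Since both
disks contain $\gamma(u)$ and $\gamma(v)$, we have
\[
\ell(\gamma(p))<0,\qquad \ell(\gamma(v))\le0,\qquad
\ell(\gamma(u))\ge0,\qquad \ell(\gamma(q))>0.
\]
Suppose that $u<v$. Then $0\le p<u<v<q\le n$, so by the convexity of $P$ the
segments $\gamma(p)\gamma(v)$ and $\gamma(u)\gamma(q)$ meet. But $\ell$ is
negative on the first segment except possibly at $\gamma(v)$, and positive on
the second except possibly at $\gamma(u)$. This forces $\gamma(u)=\gamma(v)$,
a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:count}
At every depth, $\sum_i(|S_i|+|T_i|)=O(n)$.
\end{lemma}
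\begin{proof}
From each $S_i$, set aside its last point in $[0,h]$ and its first point in
$(h,n]$, if they exist. These are $O(n)$ points in total. We claim that the
remaining lists are pairwise disjoint. Suppose that $w$ remains in both $S_i$
and $S_j$, where $i<j$. If $w\le h$, then $S_j$ has a point $v$ with
$w<v\le h$, and the pair $w,v$ contradicts Lemma~\ref{lem:order}. If $w>h$,
then $S_i$ has a point $u$ with $h<u<w$, and the pair $u,w$ contradicts it.

Every list point is a vertex of $P$ or comes from an endpoint of a side of
some box, so only $O(n)$ distinct points occur. Thus $\sum_i|S_i|=O(n)$.
Exchanging the two chains turns $B_i$ into $[y_i,y_i']\times[x_i+n,x_i'+n]$
and preserves~\eqref{eq:chain}. The same argument, with $[h,h+n]$ divided at
$n$, then gives $\sum_i|T_i|=O(n)$. \qed
\end{proof}

\begin{theorem}
Two congruent disks of minimum radius whose union covers a given convex
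polygon with $n$ vertices can be computed deterministically in $O(n\log n)$
time and $O(n)$ space.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:cut} and~\ref{lem:correct}, the cheapest recorded cut has
cost $r^*$. We compute the smallest disks covering its two chains and enlarge
the smaller one to radius $r^*$. These two disks cover $P$.

By Lemmas~\ref{lem:meb}, \ref{lem:prune}, \ref{lem:balance},
and~\ref{lem:base}, a subproblem with $k$ free vertices that receives lists of
total size $m$ takes $O(k+m+1)$ time. The lists it receives consist of the
pruned lists of its parent, some free vertices of its parent, and $O(1)$
further points. The boxes at one depth have at most $n$ free vertices in
total. So, by Lemma~\ref{lem:count}, each depth takes $O(n)$ time, and there
are $O(\log n)$ depths. Processing the depths one after another takes $O(n)$
space. \qed
\end{proof}

\section{Conclusions}
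The two-center problem for a convex polygon can be solved in $O(n\log n)$ time
by plain divide and conquer, because the subproblems at one depth share almost
none of their relevant points. The only superlinear factor is the depth of the
recursion. The question raised in~\cite{CJA}, whether $O(n\log n)$ time is
optimal, is not settled here.

\end{document}
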